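\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CP}{{\mathbb{CP}}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{{\mathcal E}nd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
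\title{{\bf Integral models of vector bundles on spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complex vector bundle of rank $r<n$ on $S^{2n-1}$ has a Chern number in $\Z/(n-1)!$. We prove two divisibility theorems for this number when the bundle comes from an algebraic bundle on $\A^n\setminus 0$ over a subring of $\cplx$. Both fail for topological bundles. For every prime $p$ we deduce that certain topological bundles of rank $n-2p$ have no algebraic model with good reduction at $p$. For odd $p$ we reach the same conclusion for the rank $2$ bundles given by Toda's $\alpha$-family, with one exception, and for certain rank $2$ bundles on $\PP^{2p-1}$. The proofs express the Chern number as a residue of Atiyah classes.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

On a smooth affine variety, Morel's representability theorem \cite{MField} turns the classification of vector bundles into a problem in homotopy theory. Asok and Fasel \cite{AF} solved this problem for bundles of rank $\geq n-1$ on the quadric $Q_{2n-1}$ with equation $\sum x_iy_i=1$. Over $\cplx$, the bundles of the critical rank $n-1$ form the group $\Z/(n-1)!$, exactly as on the topological sphere $S^{2n-1}$. Asok, Bachmann and Hopkins \cite{ABH} have since announced far-reaching comparison theorems. For example, every map between spheres is homotopic to a polynomial map of complex quadrics, and every topological bundle on the Jouanolou device of $\PP^n$ has a unique algebraic structure.

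Much less is known once the variety is not affine. The quadric $Q_{2n-1}$ is an affine space bundle over $\A^n\setminus 0$, so homotopy theory cannot tell the two apart. Yet non-trivial bundles of small rank on $\A^n\setminus 0$ and on $\PP^{n-1}$ are very hard to construct \cite{Horrocks,Hartshorne}. Atiyah and Rees \cite{AtiyahRees} proved that every topological bundle of rank $2$ on $\CP^3$ is algebraic. Rees \cite{Rees} found bundles in higher dimensions that were expected not to be, and Asok, Fasel and Hopkins \cite{AFH} showed that $\A^1$-homotopy theory does not rule such bundles out. Any obstruction must therefore use some structure that is lost on passing to $Q_{2n-1}$.

The goal of this paper is to produce such an obstruction. Let $R$ be a subring of $\cplx$, and let $\xi$ be a topological complex vector bundle on $S^{2n-1}$. A {\em model of $\xi$ over $R$} is a vector bundle on $\A^n_R\setminus 0$ whose complex points restrict to $\xi$ on the unit sphere. Models on projective space are defined in the same way. We say that a model has {\em good reduction at $p$} if the prime $p$ is not invertible in $R$. The ring $R$ is otherwise arbitrary; in particular, it may be as ramified as one likes.

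If $\xi$ has rank $r<n$, adding a trivial bundle brings it to the critical rank and yields a class $c(\xi)\in\Z/(n-1)!$, which we call its {\em Chern number}. For $r=n-1$, every value is attained by a model over $\Z$, namely the kernel of a row $(x_1^m,x_2,\ldots,x_n)$. Our main result constrains the Chern number below the critical rank.

\begin{thmintro}[See Theorem \ref{thm:main}]
\label{thmintro:main}
Suppose $\xi$ is a bundle of rank $r$ on $S^{2n-1}$, with $1\leq r\leq n-2$, that has a model over $R\subset\cplx$. If $c$ is an integer representing $c(\xi)$, then
\[
\frac{n\,c}{(n-r)!}\in R, \qquad\text{and if $n>2r$, then also}\qquad \frac{r!\,c}{(n-1)!}\in R.
\]
\end{thmintro}

The hypothesis $n>2r$ cannot be weakened to $n\geq 2r$; see Example \ref{ex:null}. Neither divisibility has a topological explanation, and comparing them with classical homotopy theory gives the next result.

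\begin{thmintro}[See Theorems \ref{thm:corank} and \ref{thm:alpha}]
\label{thmintro:spheres}
Let $p$ be a prime. In each of the following cases there is a topological bundle of rank $r$ on $S^{2n-1}$ that has no model with good reduction at $p$.
\begin{itemize}
\item The rank is $r=n-2p$, and $n+1$ is divisible by a sufficiently high power of $p$.
\item The integer $n-2$ is divisible by $p-1$, and $2\leq r<\min(p,n/2)$.
\end{itemize}
\end{thmintro}

Thus, over $\Z$, algebraization on $\A^n\setminus 0$ already fails in rank $n-4$ for infinitely many $n$. It fails in rank $2$ for every even $n\geq 6$.

Theorem \ref{thmintro:main} also applies to projective space. If a bundle on $\CP^m$ has total Chern class $\prod_{i=1}^r(1+\alpha_ih)$, set $\sigma_j=\sum_i\binom{\alpha_i}{j}\in\Q$. Schwarzenberger's conditions \cite[Appendix One]{Hirzebruch} say that $\sigma_1,\ldots,\sigma_m$ are integers. We show that a model of small rank nearly satisfies the next condition as well, as though it extended to $\PP^{m+1}$.

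\begin{thmintro}[See Theorems \ref{thm:schwarzenberger} and \ref{thm:projective}]
\label{thmintro:projective}
If $E$ is a vector bundle of rank $r\leq m/2$ on $\PP^m_R$, then $r!\,\sigma_{m+1}(E)\in R$. For every odd prime $p$, there is a topological bundle of rank $2$ on $\CP^{2p-1}$ that has no model with good reduction at $p$.
\end{thmintro}

\begin{remintro}
These results fall short of the problem that motivates them, which is to find a topological bundle on $\cplx^n\setminus 0$ or $\CP^m$ with no algebraic structure over $\cplx$. Theorem \ref{thmintro:main} says nothing when $R$ contains $\Q$. What it does is name primes that any algebraic construction of a given topological bundle is forced to invert.
\end{remintro}

The extra structure we use is the Atiyah class of a coherent extension of the bundle across the origin. On affine space this class has $n$ anticommuting components, so its $j$-th power is divisible by $j!$. By the Cayley--Hamilton theorem, its $r$-th power is supported at the origin, and Newton's identity then turns the Chern number into a residue with values in $R$. The closest precedent we know is the work of Ang\'eniol and Lejeune-Jalabert \cite{ALJ}, who computed local Chern characters, and in particular lengths, as residues of powers of the Atiyah class. Their complexes are exact away from the support; ours are vector bundles there.

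\section{Preliminaries}
\label{s:preliminaries}
We first define the Chern number. We then recall the properties of Atiyah classes that we need, and list three results from classical homotopy theory. Nothing in this section is new.

\subsubsection*{Notational preliminaries}
We write $0$ for the zero section of $\A^n_R$ and $v_p$ for the $p$-adic valuation. For an $R$-scheme $Y$, the symbol $\Omega^b$ denotes the ordinary $b$-th exterior power of $\Omega^1_{Y/R}$. On $\CP^m$ we write $L=\O(1)$ and $h=c_1(L)$. We use $t$ both for $L-1\in K(\CP^m)$ and for its Chern character $e^h-1$. Note that if a subring of $\cplx$ contains a rational number $y$ with $v_p(y)<0$, then it contains $1/p$.

\subsubsection*{The Chern number}
Suppose $1\leq r<n$. The universal class $c_n$ vanishes on $BU(r)$ and lifts uniquely to $H^{2n}(BU,BU(r);\Z)$. It therefore defines an integer-valued homomorphism on the middle term of the exact sequence
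\[
\pi_{2n}(BU)\longrightarrow\pi_{2n}(BU,BU(r))\longrightarrow\pi_{2n-1}(BU(r))\longrightarrow 0.
\]
By Bott's theorem \cite{Bott}, $c_n$ maps $\pi_{2n}(BU)$ onto $(n-1)!\,\Z$.

\begin{defn}
The {\em Chern number} is the induced homomorphism $c:\pi_{2n-1}(BU(r))\to\Z/(n-1)!$.
\end{defn}

Adding trivial summands does not change $c(\xi)$, as long as the rank stays below $n$.

\begin{lem}
\label{lem:cell}
Let $X=X'\cup_{\varphi}D^{2n}$ be a finite complex for which $\Z=H^{2n}(X,X')\to H^{2n}(X)$ is an isomorphism. If $\eta\in K(X)$ restricts on $X'$ to the class of a bundle $\xi$ of rank $r<n$, then the integer $c_n(\eta)$ represents $c(\varphi^*\xi)$.
\end{lem}

\begin{proof}
After a homotopy, the classifying map of $\eta$ is a map of pairs $(X,X')\to(BU,BU(r))$ that classifies $\xi$ on $X'$. Its restriction to the last cell is an element of $\pi_{2n}(BU,BU(r))$ with boundary $\varphi^*\xi$, and the value of $c_n$ on this element is $c_n(\eta)$.
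\end{proof}

\subsubsection*{Atiyah classes and supports}
Let $Y$ be a noetherian $R$-scheme, $Z\subset Y$ a closed subset, and $F$ a bounded complex of finite locally free sheaves. Set
\[
H^{a,b}_Z(F)=H^a_Z(Y,\End(F)\otimes\Omega^b),
\]
and omit $Z$ when $Z=Y$. Write $\iota:H^{*,*}_Z(F)\to H^{*,*}(F)$ for the map that forgets supports. Signs follow the Koszul rule for the total degree $a+b$. A coherent sheaf with a finite locally free resolution will be identified with that resolution. We use the following standard facts; see \cite{Illusie,BF}.

\begin{enumerate}[({A}1)]
\item Cup product makes $H^{*,*}(F)$ an algebra over $H^*(Y,\Omega^*)$, and makes $H^{*,*}_Z(F)$ a bimodule over $H^{*,*}(F)$. For $u,u'\in H_Z^{*,*}(F)$ we have $\iota(u)\,u'=u\,\iota(u')$, since both sides equal the product $uu'$ formed with supports.
\item The trace $\tr:H^{a,b}_Z(F)\to H^a_Z(Y,\Omega^b)$ is linear over $H^*(Y,\Omega^*)$ and vanishes on graded commutators.
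\item The first jet sequence defines the Atiyah class $\at(F)\in H^{1,1}(F)$. It is natural in $F$ and compatible with pullback, including change of base ring. We fix its sign so that it equals $c_1$ for a line bundle. If the terms of $F$ are free and the differential has matrix $\delta$, then $\at(F)$ is represented by $\pm d\delta$.
\item If $Y$ is smooth and projective over $\cplx$, then $\tr(\at(F)^j)$ is the image of $j!\ch_j(F)$ in $H^j(Y,\Omega^j)$.
\end{enumerate}

Let $E$ be a vector bundle of rank $r$ on $Y$. Let $\pi:P\to Y$ be its projective bundle, with tautological quotient $q:\pi^*E\to\O(1)$, and put $\zeta=\at(\O(1))$. Since $\pi$ is smooth, $\Omega^b_P$ has a filtration with graded pieces $\pi^*\Omega_Y^{b-i}\otimes\Omega^i_{P/Y}$, whether or not $Y$ is smooth. As $R\pi_*\Omega^i_{P/Y}=\O_Y[-i]$ for $0\leq i<r$, the classes $1,\zeta,\ldots,\zeta^{r-1}$ form a basis of $H^*(P,\Omega^*)$ over $H^*(Y,\Omega^*)$. The Chern classes $c_i(E)\in H^i(Y,\Omega^i)$ are defined, as usual, by the relation $\sum_i(-1)^ic_i(E)\zeta^{r-i}=0$.

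We need the Cayley--Hamilton theorem for $\at(E)$ without denominators, so we include a proof.

\begin{lem}
\label{lem:CH}
We have $\sum_{i=0}^r(-1)^ic_i(E)\at(E)^{r-i}=0$ in $H^{r,r}(E)$.
\end{lem}

\begin{proof}
Consider the map
\[
H^r(Y,\End(E)\otimes\Omega^r_Y)\longrightarrow H^r(P,\pi^*E^{\vee}(1)\otimes\Omega^r_P),\qquad u\longmapsto q\circ\pi^*u.
\]
The filtration above shows that it is an isomorphism, because $R\pi_*\O(1)=E$ and $R\pi_*\Omega^i_{P/Y}(1)=0$ for $i\geq1$. By naturality, $q\circ\pi^*\at(E)=\zeta\cdot q$. The class in the statement is therefore sent to $\bigl(\sum_i(-1)^ic_i(E)\zeta^{r-i}\bigr)\cdot q=0$.
\end{proof}

\subsubsection*{Some results on the $e$-invariant}
Recall Adams' complex $e$-invariant $e_{\cplx}:\pi^s_{2j-1}\to\Q/\Z$. If $\eta$ is a K-theory class on the cone $S^{2a}\cup_{f}D^{2a+2j}$ that restricts to a generator on the bottom cell, then $e_{\cplx}(f)$ is, up to sign, the top component of $\ch(\eta)$.

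\begin{thm}
\label{thm:classical}
Let $p$ be an odd prime.
\begin{enumerate}[(i)]
\item For every $k\geq1$, there is an element $\alpha_k\in\pi_{2k(p-1)+2}(S^3)$ of order $p$ whose $e$-invariant has order $p$ \textup{(\cite[Chapter XIII]{Toda}, \cite[\S12]{Adams}, \cite{Gray})}.
\item For $i<4p-3$, the only $p$-torsion in $\pi_i(S^3)$ is the group $\Z/p$ generated by $\alpha_1$ \textup{(\cite{Serre})}.
\item For odd $i<2p^2-5$, the map $e_{\cplx}$ is injective on the $p$-primary part of $\pi^s_i$. Moreover, $e_{\cplx}$ is injective on $\pi_1^s$, its kernel on $\pi^s_3$ has order $2$, and $\pi^s_5=0$ \textup{(\cite[\S4.4]{Ravenel}, \cite[\S7]{Adams}, \cite{Toda})}.
\end{enumerate}
\end{thm}

\section{The Chern number as a residue}
\label{s:residue}
In this section we prove Theorem \ref{thmintro:main}. Until the last subsection, $R$ is a discrete valuation ring contained in $\cplx$, and $E$ is a vector bundle of rank $r$ on $\A^n_R\setminus 0$, with $1\leq r\leq n-2$. We write $c(E)$ for the Chern number of the underlying topological bundle. Fix a coherent sheaf $F$ on $\A^n_R$ that extends $E$. Since $R$ is a discrete valuation ring, $F$ has a finite free resolution.

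The local cohomology $H^j_0(\A^n_R,\O)$ vanishes for $j\neq n$. For $j=n$ it is free over $R$ on the monomials in which every $x_i$ has a negative exponent. Taking the coefficient of $(x_1\cdots x_n)^{-1}dx_1\cdots dx_n$ defines
\[
\Res:H^n_0(\A^n_R,\Omega^n)\longrightarrow R.
\]

\subsubsection*{A residue formula}
The first step is to lift $\at(F)^r$ to a class supported at the origin. The choice of lift matters in general, and we make it on a compactification.

\begin{prop}
\label{prop:residue}
There are a class $u\in H^{r,r}_0(F)$ and an integer $\gamma$ representing $c(E)$ such that
\[
\iota(u)=\at(F)^r\qquad\text{and}\qquad\Res\tr\bigl(u\cdot\at(F)^{n-r}\bigr)=\pm\,n\gamma.
\]
\end{prop}

\begin{proof}
Extend $F$ to a coherent sheaf on $\PP^n_R$, and apply the flattening theorem \cite[I.5.2.2]{RG} over $\PP^n_R\setminus 0$. We obtain a blow-up $Y\to\PP^n_R$ with center in the hyperplane at infinity, and a coherent sheaf $\overline F$ on $Y$ that extends $F$ and is locally free of rank $r$ on $Y\setminus 0$. The scheme $Y$ may be singular at infinity. Nevertheless, $\overline F$ is perfect and $Y$ is projective over $R$, so $\overline F$ has a finite locally free resolution.

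For $i\leq r\leq n-2$, the groups $H^i_0(Y,\Omega^i)$ and $H^{i+1}_0(Y,\Omega^i)$ vanish. Hence the Chern classes of $\overline F|_{Y\setminus 0}$ extend uniquely to classes $c_i\in H^i(Y,\Omega^i)$. Put
\[
w=\sum_{i=0}^r(-1)^ic_i\at(\overline F)^{r-i}\in H^{r,r}(\overline F).
\]
By Lemma \ref{lem:CH}, $w$ vanishes on $Y\setminus 0$. Choose a lift $u$ of $w$ to $H^{r,r}_0(\overline F)$, which equals $H^{r,r}_0(F)$ by excision. For $i>0$ the class $c_i$ vanishes on the affine scheme $\A^n_R$, so the image of $u$ in $H^{r,r}(F)$ is $\at(F)^r$.

It remains to compute the residue, and we may do so after extending scalars to $\cplx$. Choose a projective resolution of singularities $X\to Y_{\cplx}$ that is an isomorphism over $\A^n_{\cplx}$. Let $G$ be the pullback of $\overline F$ to $X$, and keep the names $u$, $w$ and $c_i$ for the pullbacks of these classes. Then $c_i$ is the class of $c_i(G)$, because the two agree on $X\setminus 0$. For $r<j<n$ we have $c_j(G)=0$, because $G$ is a bundle of rank $r$ on $X\setminus 0$ and $CH^j(X)=CH^j(X\setminus 0)$. Writing $s_j=j!\ch_j(G)$, we get from (A4) and Newton's identity that
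\begin{equation}
\label{eqn:newton}
\tr\bigl(w\cdot\at(G)^{n-r}\bigr)=\sum_{i=0}^{n-1}(-1)^ic_i(G)\,s_{n-i}=(-1)^{n-1}n\,c_n(G)
\end{equation}
in $H^n(X,\Omega^n)$.

Identify $H^n(X,\Omega^n)$ with $\cplx$ by sending the class of a point to $1$. By the residue theorem \cite{Lipman}, the map $H^n_0(X,\Omega^n)\to H^n(X,\Omega^n)$ is then $\pm\Res$. It sends $\tr(u\cdot\at(G)^{n-r})$ to the left side of (\ref{eqn:newton}). This proves the formula with $\gamma=\deg c_n(G)$.

Finally, $\gamma$ represents $c(E)$ by Lemma \ref{lem:cell}, applied to $X(\cplx)$ with the unit ball of $\cplx^n$ as its last cell.
\end{proof}

\subsubsection*{The Atiyah class in coordinates}
From now on we work on $\A^n_R$. Write $A=H^{*,0}(F)$ and $M=H^{*,0}_0(F)$, and let $\Lambda$ be the exterior algebra over $R$ on $dx_1,\ldots,dx_n$. Then $H^{*,*}(F)=A\otimes\Lambda$ and $H_0^{*,*}(F)=M\otimes\Lambda$, where the tensor products are graded. In particular, $\at(F)=\sum_ia_i\,dx_i$ with $a_i\in A^1$. For a set $I=\{i_1<\cdots<i_j\}$, put $a_I=a_{i_1}\cdots a_{i_j}$ and $dx_I=dx_{i_1}\cdots dx_{i_j}$.

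\begin{lem}
\label{lem:anticommute}
We have $a_ia_j=-a_ja_i$ for $i\neq j$. Consequently
\[
\at(F)^j=(-1)^{j(j-1)/2}\,j!\sum_{|I|=j}a_I\,dx_I.
\]
\end{lem}

\begin{proof}
Let $\delta$ be the differential of a finite free resolution of $F$. By (A3), $a_i$ is represented by $\pm\partial_i\delta$, with a sign independent of $i$. Applying $\partial_i\partial_j$ to the equation $\delta^2=0$ gives
\[
(\partial_i\delta)(\partial_j\delta)+(\partial_j\delta)(\partial_i\delta)=-\bigl(\delta\,(\partial_i\partial_j\delta)+(\partial_i\partial_j\delta)\,\delta\bigr),
\]
and the right side is a coboundary. The elements $a_i\,dx_i$ therefore commute with one another. Each has square zero, and the formula follows.
\end{proof}

Define $\tau:M^n\to R$ by $\tau(v)=\Res(\tr(v)\,dx_1\cdots dx_n)$. If $I,J,\ldots$ is an ordered partition of $\{1,\ldots,n\}$, define the sign $\epsilon(I,J,\ldots)$ by
\[
dx_I\,dx_J\cdots=\epsilon(I,J,\ldots)\,dx_1\cdots dx_n.
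\]
By Lemma \ref{lem:anticommute}, the class $u$ of Proposition \ref{prop:residue} can be written as
\[
u=(-1)^{r(r-1)/2}\sum_{|I|=r}u_I\,dx_I,\qquad u_I\in M^r,\quad\iota(u_I)=r!\,a_I.
\]
Let $I^c$ be the complement of $I$, and set
\[
\theta_I=\epsilon(I,I^c)\,\tau(u_I\,a_{I^c})\in R.
\]
Expanding $\at(F)^{n-r}$ by Lemma \ref{lem:anticommute}, we can rewrite the residue formula as
\begin{equation}
\label{eqn:sum}
n\gamma=\pm\,(n-r)!\sum_{|I|=r}\theta_I.
\end{equation}

\subsubsection*{Bundles of rank less than half the dimension}
When the rank is small, all the terms of this sum coincide.

\begin{lem}
\label{lem:equal}
If $n>2r$, then $\theta_I$ does not depend on $I$.
\end{lem}

\begin{proof}
Suppose first that $I$ and $J$ are disjoint sets of size $r$, and let $K$ be the complement of their union. Since the $a_i$ anticommute,
\[
\theta_I=\epsilon(I,J,K)\,\tau(u_Ia_Ja_K)\qquad\text{and}\qquad\theta_J=\epsilon(J,K,I)\,\tau(u_Ja_Ka_I).
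\]
By (A1), we have $r!\,u_Ia_J=u_I\,\iota(u_J)=\iota(u_I)\,u_J=r!\,a_Iu_J$. As $R$ is torsion-free, this and (A2) give
\[
\tau(u_Ia_Ja_K)=\tau(a_Iu_Ja_K)=(-1)^{r(n-r)}\,\tau(u_Ja_Ka_I).
\]
Since $\epsilon(J,K,I)=(-1)^{r(n-r)}\epsilon(I,J,K)$, we conclude that $\theta_I=\theta_J$.

Now suppose that $I'$ is obtained from $I$ by exchanging one element. Then $I\cup I'$ has $r+1$ elements. Because $n\geq 2r+1$, some set $J$ of size $r$ is disjoint from both $I$ and $I'$, and so $\theta_I=\theta_J=\theta_{I'}$. Any two sets of size $r$ are joined by a sequence of such exchanges.
\end{proof}

\subsubsection*{The divisibility theorem}
We now return to an arbitrary subring of $\cplx$ and establish Theorem \ref{thmintro:main}.

\begin{thm}
\label{thm:main}
Let $R$ be a subring of $\cplx$, and let $E$ be a vector bundle of rank $r$ on $\A^n_R\setminus 0$, with $1\leq r\leq n-2$. Let $c$ be an integer representing $c(E)$.
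\begin{enumerate}[(i)]
\item The number $n\,c/(n-r)!$ lies in $R$.
\item If $n>2r$, then $r!\,c/(n-1)!$ lies in $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Changing $c$ by a multiple of $(n-1)!$ changes both numbers by integers, so we may use any representative.

Suppose first that $R$ is a discrete valuation ring, and take $c=\gamma$. Assertion (i) is immediate from (\ref{eqn:sum}). If $n>2r$, let $\theta\in R$ be the common value of the $\theta_I$. Then (\ref{eqn:sum}) reads $n\gamma=\pm(n-r)!\binom{n}{r}\theta$, that is,
\[
\frac{r!\,\gamma}{(n-1)!}=\pm\,\theta.
\]

In general, $E$ descends to a finitely generated subring $R_0\subset R$. It suffices to show that both numbers are $p$-integral for each prime $p$ that is not invertible in $R_0$. The normalization of $R_0$ is finite over $R_0$, so it is noetherian and $p$ is not a unit in it. Its localization at a minimal prime over $p$ is a discrete valuation ring $R'$ with $R_0\subset R'\subset\cplx$ and $R'\cap\Q=\Z_{(p)}$. The case already treated, applied over $R'$, finishes the proof.
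\end{proof}

\begin{rem}
For $R=\cplx$ and $n>2r$, the same computation expresses the rational number $r!\,\gamma/(n-1)!$ as a single residue. We know no reason for this residue to be an integer in the absence of an integral model. If it always were, the bundles of Theorems \ref{thm:alpha} and \ref{thm:projective} would not be algebraic over $\cplx$.
\end{rem}

\section{Two applications: spheres and projective spaces}
\label{s:applications}
In this section we construct topological bundles that violate the conclusions of Theorem \ref{thm:main}. Part (i) is used close to the critical rank, and part (ii) in small rank.

\subsection*{Bundles on spheres}

\subsubsection*{Vector bundles close to the critical rank}
Topological bundles of rank $n-k$ with small Chern number come from the homotopy of Stiefel manifolds. The argument below follows the K-theoretic method of Atiyah and Todd \cite{AtiyahTodd}.

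\begin{lem}
\label{lem:stiefel}
Suppose either that $p$ is an odd prime, $2p\leq k\leq p^2-2$ and $\nu=1$, or that $p=2$, $k=4$ and $\nu=2$. There is an integer $N\geq1$ with the following property. If $n\geq 2k$ and $n\equiv-1\bmod p^N$, then there is a bundle of rank $n-k$ on $S^{2n-1}$ whose Chern number is represented by an integer $d$ with $v_p(d)=\nu$.
\end{lem}

\begin{proof}
A map $\beta:S^{2n-1}\to U(n)/U(n-k)$ is a $k$-frame in the trivial bundle of rank $n$. Let $\xi$ be its orthogonal complement. Extending the trivial bundle over the disc, we see that $c(\xi)$ is represented by the Euler number relative to the first vector of the frame. Up to sign, this is the degree of the composite of $\beta$ with the projection to $S^{2n-1}$.

The Stiefel manifold $U(n)/U(n-k)$ contains the suspension of $W=\CP^{n-1}/\CP^{n-k-1}$, and the projection has degree $\pm1$ on the top cell of $\Sigma W$ \cite{James}. Since $n\geq 2k$, the group $\pi_{2n-1}(\Sigma W)$ is stable. Now $W$ is the Thom space of $(n-k)L$ over $\CP^{k-1}$. By Atiyah duality \cite{AtiyahThom}, its dual is a shift of the Thom spectrum of $-nL$ over $\CP^{k-1}$. Let $T_j$ be the Thom spectrum of $-nL$ over $\CP^j$, shifted so that $T_0=S^0$. It is enough to construct a $p$-local stable map $T_{k-1}\to S^0$ of degree $p^{\nu}$ on the bottom cell.

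Define polynomials $b_j$ with rational coefficients by
\[
\Bigl(\frac{t}{\log(1+t)}\Bigr)^n=\sum_{j\geq0}b_j(n)\,t^j.
\]
We have $b_j(-1)=(-1)^j/(j+1)$, so $p\,b_j(-1)\in\Z_{(p)}$ for $j\leq p^2-2$. By $p$-adic continuity, we may choose $N$ so that
\begin{equation}
\label{eqn:integral}
p\,b_j(n)\in\Z_{(p)}\qquad\text{for }j\leq p^2-2\text{ and }n\equiv-1\bmod p^N.
\end{equation}

Suppose $f:T_{j-1}\to S^0$ is a $p$-local map of degree $p$ on the bottom cell. The obstruction to extending it over $T_j$ is a class $o\in(\pi^s_{2j-1})_{(p)}$, and $f$ extends to a map from $T_j$ to the cone of $o$ that has degree $1$ on the top cell. Pulling back along this map gives a class in $K(T_j)_{(p)}$ with Chern character $U\cdot(p+y\,h^j)$. Here $U$ is the cohomological Thom class and $y$ represents $\pm e_{\cplx}(o)$. On the other hand, $K(T_j)$ is free over $\Z[t]/(t^{j+1})$ on a class with Chern character $U\cdot(h/t)^n$. Hence
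\[
p\,(t/h)^n+y\,t^j\in\Z_{(p)}[t]/(t^{j+1}).
\]
Since $h=\log(1+t)$, it follows from (\ref{eqn:integral}) that $e_{\cplx}(o)=0$ whenever $j\leq p^2-2$.

If $p$ is odd and $j\leq k-1$, then $2j-1\leq 2p^2-7$, so $o=0$ by Theorem \ref{thm:classical}(iii). By induction on $j$, the map of degree $p$ extends over $T_{k-1}$.

If $p=2$, the same argument extends the map of degree $2$ to a map $f$ on $T_1$. The next obstruction lies in the kernel of $e_{\cplx}$ on $\pi_3^s$, so $2f$ extends over $T_2$. It then extends over $T_3$, because $\pi_5^s=0$.
\end{proof}

\begin{thm}
\label{thm:corank}
If $p$, $k$ and $n$ are as in \textup{Lemma \ref{lem:stiefel}}, then there is a topological bundle of rank $n-k$ on $S^{2n-1}$ that has no model with good reduction at $p$.
\end{thm}

\begin{proof}
Take the bundle of Lemma \ref{lem:stiefel}. The integer $n$ is prime to $p$, and $v_p(k!)>\nu$. Thus $v_p(nd/k!)<0$. By Theorem \ref{thm:main}(i), every ring over which the bundle has a model contains $1/p$.
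\end{proof}

\begin{rem}
By Bertrand's postulate, the intervals $[2p,p^2-2]$ cover all integers $k\geq10$. So for $k=4,6,7$ and for every $k\geq10$, there are infinitely many $n$ such that some bundle of rank $n-k$ on $S^{2n-1}$ has no model over the ring of all algebraic integers.
\end{rem}

\subsubsection*{Vector bundles of small rank}
An element $\alpha\in\pi_{2n-2}(S^3)$ defines, by clutching, an $SU(2)$-bundle $\xi_{\alpha}$ on $S^{2n-1}$.

\begin{lem}
\label{lem:einvariant}
For $n\geq3$, we have $c(\xi_{\alpha})/(n-1)!=\pm\,e_{\cplx}(\alpha)$ in $\Q/\Z$.
\end{lem}

\begin{proof}
The bundle $\xi_{\alpha}$ is the pullback of the Hopf bundle along $\Sigma\alpha:S^{2n-1}\to S^4$. Extend the class of the Hopf bundle to a class $\eta$ on the cone of $\Sigma\alpha$. Then $\ch_n(\eta)$ represents $\pm e_{\cplx}(\alpha)$. The cone is a suspension, so products of classes of positive degree vanish, and $\ch_n(\eta)=\pm c_n(\eta)/(n-1)!$. Now apply Lemma \ref{lem:cell}.
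\end{proof}

\begin{thm}
\label{thm:alpha}
Let $p$ be an odd prime, let $k\geq 1$, and put $n=k(p-1)+2$. If $2\leq r<\min(p,n/2)$, then the bundle $\xi_{\alpha_k}\oplus\cplx^{r-2}$ on $S^{2n-1}$ has no model with good reduction at $p$. In particular, this holds for $\xi_{\alpha_k}$ itself unless $(p,k)=(3,1)$.
\end{thm}

\begin{proof}
Let $c$ represent the Chern number. By Lemma \ref{lem:einvariant} and Theorem \ref{thm:classical}(i), we have $v_p(c/(n-1)!)=-1$. Since $r!$ is prime to $p$, the result follows from Theorem \ref{thm:main}(ii).
\end{proof}

\begin{rem}
Fix an even $n\geq6$, and let $\alpha$ be the sum of the classes $\alpha_{(n-2)/(p-1)}$ over all odd primes $p$ with $p-1$ dividing $n-2$. The same proof shows that a model of $\xi_{\alpha}$ must invert all of these primes. By von Staudt's theorem, they are the odd primes in the denominator of the Bernoulli number $B_{n-2}$. The theorem announced in \cite{ABH} represents $\Sigma\alpha$ by a polynomial map of complex quadrics, so that $\xi_{\alpha}$ is algebraic on $Q_{2n-1}$ over $\cplx$.
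\end{rem}

\subsection*{Bundles on projective spaces}
Write $\varphi:S^{2n-1}\to\CP^{n-1}$ for the Hopf map, and recall the numbers $\sigma_j=\sum_i\binom{\alpha_i}{j}$ attached to the Chern roots $\alpha_i$ of a bundle.

\begin{lem}
\label{lem:hopf}
If $\xi$ is a topological bundle of rank $r<n$ on $\CP^{n-1}$, then $c(\varphi^*\xi)/(n-1)!=\pm\,\sigma_n(\xi)$ in $\Q/\Z$.
\end{lem}

\begin{proof}
We have $\ch(\xi)=\sum_i(1+t)^{\alpha_i}$. Hence $[\xi]=\sum_{j<n}\sigma_jt^j$, and these coefficients are integers. The same sum defines a class $\eta\in K(\CP^n)$ that extends $[\xi]$, and
\[
\ch_n(\eta)=\sum_i\frac{\alpha_i^n}{n!}-\sigma_n.
\]
The Chern classes of $\eta$ in degrees below $n$ are those of $\xi$. Newton's identity therefore gives $(-1)^{n-1}c_n(\eta)/(n-1)!=-\sigma_n$, and we conclude by Lemma \ref{lem:cell}.
\end{proof}

\begin{thm}
\label{thm:schwarzenberger}
If $R$ is a subring of $\cplx$ and $E$ is a vector bundle of rank $r$ on $\PP^m_R$, with $1\leq r\leq m/2$, then $r!\,\sigma_{m+1}(E)\in R$.
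\end{thm}

\begin{proof}
Pull $E$ back to $\A^{m+1}_R\setminus 0$, and combine Theorem \ref{thm:main}(ii) with Lemma \ref{lem:hopf}.
\end{proof}

For a bundle of rank $2$ with $c_1=0$, the Chern roots are $\pm\alpha$ with $\alpha^2=-c_2$. Let $e_{s,j}$ be the $s$-th elementary symmetric function of $1,\frac12,\ldots,\frac1{j-1}$. From the identity $\binom{\alpha}{j}=(-1)^{j-1}\frac{\alpha}{j}\prod_{i=1}^{j-1}(1-\frac{\alpha}{i})$ we obtain
\begin{equation}
\label{eqn:sigma}
\sigma_j=(-1)^j\,\frac{2}{j}\sum_{s\text{ odd}}e_{s,j}\,(-c_2)^{(s+1)/2}.
\end{equation}

\begin{ex}
\label{ex:null}
The null correlation bundle on $\PP^3$ is defined over $\Z$ and has $c_1=0$ and $c_2=1$. Formula (\ref{eqn:sigma}) gives $\sigma_4=-5/6$, so $2!\,\sigma_4\notin\Z$. Theorem \ref{thm:main}(ii) therefore fails for $n=2r=4$. This bundle also accounts for the excluded case $(p,k)=(3,1)$ in Theorem \ref{thm:alpha}.
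\end{ex}

\begin{thm}
\label{thm:projective}
Let $p$ be an odd prime. There exist topological bundles of rank $2$ on $\CP^{2p-1}$ with $c_1=0$ and $v_p(c_2)=1$. None of them has a model with good reduction at $p$.
\end{thm}

\begin{proof}
Suppose $v_p(c_2)=1$. For $j\leq p$, the numbers $e_{s,j}$ are $p$-integral. For $p<j\leq 2p$, exactly one of $1,\ldots,j-1$ is divisible by $p$, so $v_p(e_{s,j})\geq-1$, with equality for $s=1$. Formula (\ref{eqn:sigma}) now shows that
\[
v_p(\sigma_j)\geq0\quad\text{for }j<2p,\qquad\text{and}\qquad v_p(\sigma_{2p})=-1.
\]
Since $2p-1\geq4$, the second assertion follows from Theorem \ref{thm:schwarzenberger}.

For existence, start with the $SU(2)$-bundle on $\CP^2$ that has $c_2=p$. Suppose inductively that $\xi$ is an $SU(2)$-bundle on $\CP^{j-1}$ with $v_p(c_2)=1$, where $3\leq j\leq 2p-1$. The obstruction to extending $\xi$ over $\CP^j$ is the class $o$ of $\varphi^*\xi$ in the finite group $\pi_{2j-2}(S^3)$. By Lemmas \ref{lem:einvariant} and \ref{lem:hopf}, $e_{\cplx}(o)=\pm\sigma_j$, which has order prime to $p$. As $2j-2<4p-3$, parts (i) and (ii) of Theorem \ref{thm:classical} show that the order $d$ of $o$ is prime to $p$.

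Pull $\xi$ back along the self-map of $\CP^{j-1}$ that raises each coordinate to the $d$-th power. This map is covered by a self-map of $S^{2j-1}$ of degree $d^j$, so the obstruction becomes zero. It multiplies $c_2$ by $d^2$, so the condition $v_p(c_2)=1$ is preserved. The new bundle extends over $\CP^j$, which completes the induction.
\end{proof}

\end{document}
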